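\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \PP {\mathbb P}
\def \E {\mathcal E}
\def \U {\mathcal U}
\def \V {\mathcal V}
\def \W {\mathcal W}
\def \bD {\mathbf D}
\def \bF {\mathbf F}
\def \FG {\mathcal{F}_G}
\def \FE {\mathcal{F}_\mathcal{E}}
\def \ME {\mathcal{P}_\mathbb{P}(\mathcal{E})}
\def \MG {\mathcal{P}_\mathbb{P}(\mathcal{E},G)}
\def \LE {\mathbf{L}^1_\mathcal{E}(\Omega,C(X))}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the local variational principle]{A short proof of the local variational principle for a random dynamical system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
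We give a short proof of the variational principle of Dooley and Zhang for the local fiber topological pressure of a continuous bundle random dynamical system over a countable amenable group. The proof works directly with the entropy of a cover. It rests on two elementary inequalities, one for weighted covers of a finite set and one for sub-additive set functions on the group.

Neither technical hypothesis of the original theorem is used. The principle therefore holds for every finite random open cover and every monotone sub-additive invariant family of random continuous functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Local entropy theory grew out of Blanchard's work on entropy pairs \cite{B}; see the survey \cite{GY}. Its basic tool is a variational principle for a single open cover. For $\Z$-actions this goes back to Blanchard, Glasner and Host \cite{BGH}, and was completed by Romagnoli \cite{R} and by Glasner and Weiss \cite{GW}. Versions for conditional entropy, for pressure and for random bundle transformations are found in \cite{HYZ1}, \cite{HYi} and \cite{MC}, respectively.

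For an action of a countable amenable group $G$ on a compact metric space and a finite open cover $\V$, Huang, Ye and Zhang \cite{HYZ} obtained
\begin{equation*}
h_{\text{top}}(G,\V)=\max_\mu h_\mu(G,\V),
\end{equation*}
with $\mu$ ranging over the invariant probability measures. Liang and Yan \cite{LY} added a sub-additive potential, assuming that $G$ is abelian or that the potential is strongly sub-additive.

Dooley and Zhang \cite{DZ} treated a continuous bundle random dynamical system $\bF$, together with a monotone sub-additive invariant family $\bD$ of random continuous functions and a finite random open cover $\U$. Their main result \cite[Theorem 7.1]{DZ} consists of the formula
\begin{equation}\label{intro}
P_\E(\bD,\U,\bF)=\max_{\mu\in\MG}[h^{(r)}_\mu(\bF,\U)+\mu(\bD)]
\end{equation}
and its global counterpart. It has two hypotheses. The cover must be \emph{factor good}: in some extension, its entropy must be the infimum of the entropies of a fixed sequence of finer partitions with clopen fibers. The family must satisfy a semi-continuity condition $(\spadesuit)$, recalled in Remark \ref{spade}. In \cite[\S 7]{DZ} they state their belief that both hypotheses can be dropped.

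\medskip

\emph{The purpose of this paper is to give a simpler proof of that theorem, which also dispenses with both hypotheses.}

\medskip

The proofs in \cite{HYZ, LY, DZ} share one plan. One passes to a zero-dimensional extension, lists countably many clopen partitions finer than the cover, and selects points separated by the first $n$ of them. Each partition is then handled by strong sub-additivity of Shannon entropy. To return from partitions to the cover, one needs the equality of Romagnoli's two entropies of a cover, obtained in \cite[\S 4]{HYZ} through Danilenko's orbital theory \cite{D}. A relative form of this equality, \cite[Theorem 3.2]{DZ}, is used to verify that covers are factor good.

We use none of these steps. We study instead the single quantity
\begin{equation*}
\Phi(F,\nu)=H_\nu(\U_F|\FE)+\int_\E d_F\,d\nu,
\end{equation*}
where $F\subseteq G$ is finite and $\nu$ need not be invariant, and prove three things about it.
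\begin{enumerate}
\item For each $F$, the supremum of $\Phi(F,\nu)$ over $\nu$ is the integrated logarithm of the partition function, up to an error logarithmic in $|F|$ (Lemma \ref{easy} and Proposition \ref{oneset}).
\item $\Phi(F,\nu)$ is concave and upper semi-continuous in $\nu$, because it is an infimum of integrals of random continuous functions (Lemma \ref{usc}).
\item Up to a small error, $\Phi(F,\nu)/|F|$ is at most an average of the numbers $\Phi(B,g\nu)/|B|$, where $g$ is uniform in the large F\o lner set $F$ and $B$ runs over finitely many fixed F\o lner sets (Proposition \ref{covering}). This needs only monotonicity and sub-additivity.
\end{enumerate}
Misiurewicz's averaging argument \cite{Mis} then gives \eqref{intro} in a few lines. Besides textbook facts on measures and Shannon entropy, we quote only the measurable projection and selection theorem and the compactness of the space of random probability measures. Even the Ornstein--Weiss convergence lemma, needed for the definitions, follows from (3).

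The ideas have the following sources. In (1), the harmonic numbers come from the analysis of greedy set covering by Lov\'asz \cite{Lo} and Chv\'atal \cite{Ch}. The bound $a!\ge(a/e)^a$ plays a similar part in the work of Cardinal, Fiorini and Joret on minimum entropy set covers \cite{CFJ}. In (3), the use of many scales is due to Ornstein and Weiss \cite{OW}, and the sparse random choice of translates to Lindenstrauss \cite{Lin}. Averages over quasi-tilings serve related purposes in \cite{PS, QLZ}. Our variant keeps the maximal translates and asks for no disjointness at all.

\medskip

There are two parts. In the first, \S \ref{groups} proves the inequality behind (3), and \S \ref{rds} sets up random dynamical systems and the entropy of covers. In the second, \S \ref{pressure} defines the pressure, \S \ref{statement} states the main result, Theorem \ref{main}, and \S \ref{proof} proves it.

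\part{Preliminaries}

\section{Sub-additive functions on amenable groups}\label{groups}

In this section we prove the only fact about amenable groups that we need.

\medskip

{\noindent \bf Standard Assumption 1. \it $G$ is an infinite countable discrete amenable group with identity $e_G$, and $\FG$ is the collection of its non-empty finite subsets. We fix a F\o lner sequence $\{F_n: n\in\N\}\subseteq\FG$, so that $|gF_n\Delta F_n|/|F_n|\to0$ for all $g\in G$. In particular, $|F_n|\to\infty$.}

\medskip

A function $\varphi:\FG\to[0,\infty)$ is \emph{monotone} if $\varphi(E)\le\varphi(F)$ for $E\subseteq F$. It is \emph{sub-additive} if $\varphi(E\cup F)\le\varphi(E)+\varphi(F)$ for all $E,F$, and \emph{invariant} if $\varphi(Fg)=\varphi(F)$ for all $F,g$. Invariance is not assumed in the next result.

\begin{prop}\label{covering}
Let $0<\epsilon<1$ and let $I\subseteq\N$ be infinite. There are $B_1,\dots,B_k\in\{F_n:n\in I\}$ and $w_1,\dots,w_k>0$ with $\sum_iw_i\le1+2\epsilon$ such that
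\begin{equation*}
\varphi(F)\le\sum_{i=1}^k\frac{w_i}{|B_i|}\sum_{g\in F}\varphi(B_ig)+C\epsilon|F|+C\sum_{i=1}^kw_i|B_i^{-1}F\setminus F|
\end{equation*}
whenever $F\in\FG$ and $\varphi$ is monotone and sub-additive with $\sup_g\varphi(\{g\})\le C$.
\end{prop}

\begin{proof}
Put $\theta=\frac{1+\epsilon}{1+2\epsilon}$, take $k$ with $\theta^k\le\epsilon$, and put $w_i=\epsilon\theta^{k-i}$. Then $\sum_iw_i\le\epsilon/(1-\theta)=1+2\epsilon$. By the F\o lner property we can choose $B_1,\dots,B_k$ successively so that
\begin{equation*}
|\{t\in G:B_it\subseteq B_j\}|\ge\frac{|B_j|}{1+\epsilon}\quad\text{for }i<j.
\end{equation*}

Mark the pairs $(i,g)\in\{1,\dots,k\}\times G$ independently, each with probability $\epsilon/|B_i|$. Fix $j$, and let $T$ be a singleton or a translate $B_ig$ with $i<j$. Then $T\subseteq B_jh$ for at least $|B_j|/(1+\epsilon)$ elements $h$; in the second case take $h=t^{-1}g$. The probability that none of these pairs $(j,h)$ is marked is at most $e^{-\epsilon/(1+\epsilon)}\le\theta$.

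\emph{Keep} a marked pair $(i,g)$ unless $B_ig\subseteq B_jh$ for some marked $(j,h)$ with $j>i$. By independence, $(i,g)$ is kept with probability at most $\epsilon\theta^{k-i}/|B_i|=w_i/|B_i|$. Likewise, a given point lies in no marked translate with probability at most $\theta^k\le\epsilon$.

Every marked translate is contained in a kept one. So $F$ is covered by the kept translates $B_ig$ with $g\in B_i^{-1}F$, together with those of its points which lie in no marked translate. Applying monotonicity and sub-additivity and taking expectations, we get
\begin{equation*}
\varphi(F)\le\sum_{i=1}^k\frac{w_i}{|B_i|}\sum_{g\in B_i^{-1}F}\varphi(B_ig)+C\epsilon|F|.
\end{equation*}
For the terms with $g\notin F$, use $\varphi(B_ig)\le C|B_i|$.
\end{proof}

The convergence lemma of Ornstein and Weiss \cite{OW} follows at once.

\begin{cor}\label{ow}
If $\varphi$ is monotone, sub-additive and invariant, then $\varphi(F_n)/|F_n|$ converges.
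\end{cor}

\begin{proof}
Let $s$ be the lower limit, and take $I=\{n:\varphi(F_n)\le(s+\epsilon)|F_n|\}$. By Proposition \ref{covering} the upper limit is at most $(1+2\epsilon)(s+\epsilon)+\epsilon\varphi(\{e_G\})$. Let $\epsilon\to0$.
\end{proof}

\section{Random dynamical systems and the entropy of a cover}\label{rds}

In this section we recall the setting, in the notation of \cite{DZ}, and prove two lemmas on entropy.

\medskip

{\noindent \bf Standard Assumption 2. \it $G$ acts by measure-preserving transformations on a (complete) Lebesgue space $(\Omega,\mathcal F,\PP)$, and $(X,\rho)$ is a compact metric space. The set $\E\in\mathcal F\times\mathcal B_X$ has non-empty compact fibers $\E_\omega$. The family $\bF=\{F_{g,\omega}:\E_\omega\to\E_{g\omega}\}$ is a continuous bundle random dynamical system: each $F_{g,\omega}$ is continuous, and $g(\omega,x)=(g\omega,F_{g,\omega}x)$ defines a measurable action of $G$ on $\E$.}

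\medskip

Here and below, conditions on fibers need only hold for $\PP$-a.e.\ $\omega$. As $G$ is countable, we may discard an invariant null set and suppose that they hold for all $\omega$.

Let $\LE$ consist of the measurable $f:\E\to\R$ which are continuous on each fiber and satisfy $\|f\|_1=\int\sup_{x\in\E_\omega}|f(\omega,x)|\,d\PP<\infty$. Let $\ME$ be the set of probability measures on $\E$ with marginal $\PP$, and $\MG$ the set of its invariant members. Each $\nu\in\ME$ disintegrates as $d\nu=d\nu_\omega\,d\PP(\omega)$. Convergence $\nu_n\to\nu$ means that $\int f\,d\nu_n\to\int f\,d\nu$ for all $f\in\LE$. We quote two classical facts.
\begin{enumerate}
\item[(F1)] The projection to $\Omega$ of a set $A\in\mathcal F\times\mathcal B_X$ is measurable, and there is a measurable map from this projection to $X$ whose graph lies in $A$ \cite[Theorems III.22 and III.23]{CV}. In particular, $\omega\mapsto\sup_{x\in A_\omega}f(\omega,x)$ is measurable whenever $f$ is.
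\item[(F2)] Every sequence in $\ME$ has a subsequence converging in $\ME$ (\cite[Lemma 2.1]{K}; see also \cite{Cr}).
\end{enumerate}

Write $\mathbf P_\E$ and $\mathbf C_\E$ for the finite measurable partitions and covers of $\E$. Write $\mathbf C^o_\E$ for the \emph{finite random open covers}, those whose members have relatively open fibers. If $\V$ belongs to the set $\mathbf C^o_X$ of finite open covers of $X$, then $(\Omega\times\V)_\E=\{(\Omega\times V)\cap\E:V\in\V\}$ is in $\mathbf C^o_\E$. The relation $\alpha\succeq\W$ means that each member of $\alpha$ lies in a member of $\W$, and $\W_F=\bigvee_{g\in F}g^{-1}\W$.

Let $\FE=\{(A\times X)\cap\E:A\in\mathcal F\}$. For $\nu\in\ME$, $\alpha\in\mathbf P_\E$ and $\W\in\mathbf C_\E$, the conditional entropies are
\begin{equation*}
H_\nu(\alpha|\FE)=\int_\Omega H_{\nu_\omega}(\alpha_\omega)\,d\PP,\qquad
H_\nu(\W|\FE)=\inf_{\alpha\in\mathbf P_\E,\ \alpha\succeq\W}H_\nu(\alpha|\FE).
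\end{equation*}
The function $F\mapsto H_\nu(\W_F|\FE)$ is monotone, and joining partitions shows that it is sub-additive. Since $\W_{Fg}=g^{-1}\W_F$ and $g$ is an invertible map preserving $\FE$,
\begin{equation}\label{equiv}
H_\nu(\W_{Fg}|\FE)=H_{g\nu}(\W_F|\FE).
\end{equation}
For $\mu\in\MG$, Corollary \ref{ow} thus allows us to define the \emph{fiber entropies}
\begin{equation*}
h^{(r)}_\mu(\bF,\W)=\lim_{n\to\infty}\frac{H_\mu(\W_{F_n}|\FE)}{|F_n|},\qquad
h^{(r)}_\mu(\bF)=\sup_{\alpha\in\mathbf P_\E}h^{(r)}_\mu(\bF,\alpha).
\end{equation*}

We shall use Gibbs' inequality for probability vectors $p$ and $q$:
\begin{equation}\label{gibbs}
-\sum_ip_i\log p_i\le-\sum_ip_i\log q_i.
\end{equation}
It expresses entropy as a least expected code length, and this description extends to covers.

\begin{lem}\label{usc}
For $\W\in\mathbf C^o_\E$, the function $\nu\mapsto H_\nu(\W|\FE)$ is concave and upper semi-continuous on $\ME$.
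\end{lem}

\begin{proof}
Let $\W=\{W_1,\dots,W_r\}$. Consider the measurable probability vectors $q=(q_1(\omega),\dots,q_r(\omega))$ whose entries are bounded away from $0$, and put
\begin{equation*}
\ell_q(\omega,x)=\min\{-\log q_i(\omega):(\omega,x)\in W_i\}.
\end{equation*}
We claim that $H_\nu(\W|\FE)=\inf_q\int\ell_q\,d\nu$. Given $q$, partition $\E$ according to the first index attaining the minimum. This partition is finer than $\W$, and by \eqref{gibbs} its conditional entropy is at most $\int\ell_q\,d\nu$. Conversely, any partition $\alpha\succeq\W$ has a coarsening $\{A_1,\dots,A_r\}$ with $A_i\subseteq W_i$, empty cells being allowed. For $0<\delta<1$ and $q_i(\omega)=(1-\delta)\nu_\omega((A_i)_\omega)+\delta/r$ we get $\int\ell_q\,d\nu\le H_\nu(\alpha|\FE)-\log(1-\delta)$. This proves the claim.

The function $\ell_q$ is bounded. It is upper semi-continuous on each fiber, because the sets $(W_i)_\omega$ are open. Hence the functions
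\begin{equation*}
\ell_{q,m}(\omega,x)=\sup_{y\in\E_\omega}[\ell_q(\omega,y)-m\rho(x,y)],\quad m\in\N,
\end{equation*}
decrease to $\ell_q$ on $\E$. They are bounded, Lipschitz in $x$ and, by (F1), measurable in $\omega$, so they lie in $\LE$. Thus $H_\nu(\W|\FE)=\inf_{q,m}\int\ell_{q,m}\,d\nu$ is an infimum of continuous affine functions of $\nu$.
\end{proof}

The next lemma is needed only to pass from the local principle to the global one. The statement and the argument are standard (cf.\ \cite{R} and \cite[Theorem 4.6]{DZ}).

\begin{lem}\label{global}
For $\mu\in\MG$,
\begin{equation*}
h^{(r)}_\mu(\bF)=\sup_{\W\in\mathbf C_\E}h^{(r)}_\mu(\bF,\W)=\sup_{\V\in\mathbf C^o_X}h^{(r)}_\mu(\bF,(\Omega\times\V)_\E).
\end{equation*}
\end{lem}

\begin{proof}
Each term is at least the next, since every cover is refined by a partition. Let $\alpha\in\mathbf P_\E$ and $\epsilon>0$. By the martingale theorem there is a Borel partition $\{Y_1,\dots,Y_m\}$ of $X$ whose lift $\beta$ to $\E$ satisfies $H_\mu(\alpha|\beta\vee\FE)<\epsilon$. Choose compact sets $K_i\subseteq Y_i$ with $\mu(\Omega\times\bigcup_iK_i)>1-\delta$. The sets $V_i=X\setminus\bigcup_{j\ne i}K_j$ form an open cover $\V$. Put $\W=(\Omega\times\V)_\E$.

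Any partition $\gamma\succeq\W$ has a coarsening whose $i$th cell lies in $\Omega\times V_i$, and this coarsening agrees with $\beta$ on $\Omega\times\bigcup_iK_i$. If $\delta$ is small in terms of $m$ and $\epsilon$, Fano's inequality gives $H_\mu(\beta|\gamma)<\epsilon$, and so $H_\mu(\alpha|\gamma\vee\FE)<2\epsilon$.

If $\zeta\succeq\W_F$ is a partition, then $g\zeta\succeq\W$ for every $g\in F$. Therefore
\begin{equation*}
H_\mu(\alpha_F|\FE)\le H_\mu(\zeta|\FE)+\sum_{g\in F}H_\mu(\alpha|g\zeta\vee\FE)\le H_\mu(\zeta|\FE)+2\epsilon|F|.
\end{equation*}
Taking the infimum over $\zeta$ and $F=F_n$, we obtain $h^{(r)}_\mu(\bF,\alpha)\le h^{(r)}_\mu(\bF,\W)+2\epsilon$.
\end{proof}

\part{The Local Variational Principle}

\section{Fiber topological pressure of a cover}\label{pressure}

In this section we define the pressure and prove the easy half of the variational principle.

Fix $\U\in\mathbf C^o_\E$ and a \emph{monotone sub-additive $G$-invariant family} $\bD=\{d_F:F\in\FG\}\subseteq\LE$. This means that
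\begin{equation*}
d_E\le d_F\ \text{ if }E\subseteq F,\qquad d_{E\cup F}\le d_E+d_F\ \text{ if }E\cap F=\emptyset,\qquad d_{Fg}=d_F\circ g.
\end{equation*}
Taking $E$ disjoint from $F$ in $d_E\le d_{E\cup F}\le d_E+d_F$ shows that $d_F\ge0$. By monotonicity, $d_{E\cup F}\le d_E+d_F$ then holds for all $E,F\in\FG$. For $\nu\in\ME$ set
\begin{equation*}
\Phi(F,\nu)=H_\nu(\U_F|\FE)+\int_\E d_F\,d\nu.
\end{equation*}
By these remarks, \eqref{equiv}, and Lemma \ref{usc} applied to $\U_F\in\mathbf C^o_\E$, we have:
\begin{enumerate}
\item[(a)] $\Phi(\cdot,\nu)$ is monotone and sub-additive, and $\Phi(\{g\},\nu)\le C$ for all $g$ and $\nu$, where $C=\log|\U|+\|d_{\{e_G\}}\|_1$;
\item[(b)] $\Phi(Fg,\nu)=\Phi(F,g\nu)$;
\item[(c)] $\Phi(F,\cdot)$ is concave and upper semi-continuous.
\end{enumerate}

The partition function, denoted by $P_\E(\omega,\bD,F,\U,\bF)$ in \cite{DZ}, is
\begin{equation*}
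P_F(\omega)=\inf_\beta\sum_{B\in\beta}\sup_{x\in B}e^{d_F(\omega,x)},
\end{equation*}
where $\beta$ runs over the finite Borel partitions of $\E_\omega$ finer than $(\U_F)_\omega$. As in \cite[Lemma 2.1]{HYi}, it can be computed on a finite set, and we now explain how.

Suppose that a finite set $S$ carries a cover and a function $t:S\to\R$. A \emph{block} is a non-empty subset of a member of the cover. Put $Z(\emptyset)=0$ and, for non-empty $R\subseteq S$,
\begin{equation}\label{Z}
Z(R)=\min\Big\{\sum_{A\in\pi}\max_Ae^t:\ \pi\text{ is a partition of }R\text{ into blocks}\Big\}.
\end{equation}

Now fix $F\in\FG$. The sets $g^{-1}U$, with $g\in F$ and $U\in\U$, generate a partition of $\E$ into at most $2^{|\U||F|}$ \emph{atoms}, and each member of $\U_F$ is a union of atoms. Let $S_\omega$ be the set of atoms $a$ with $a_\omega\ne\emptyset$. Equip it with the cover by the sets $\{a\in S_\omega:a\subseteq W\}$, $W\in\U_F$, and with the function
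\begin{equation*}
t_\omega(a)=\sup_{x\in a_\omega}d_F(\omega,x).
\end{equation*}
Let $Z_\omega$ be given by \eqref{Z}. By (F1), $S_\omega$ and $t_\omega$ depend measurably on $\omega$. Each optimization over subsets or partitions of $S_\omega$ below has finitely many candidates, and we make it measurable by taking the first optimizer in a fixed order.

\begin{lem}\label{easy}
We have $P_F(\omega)=Z_\omega(S_\omega)$. The function $\log P_F$ is integrable, and
\begin{equation*}
\Phi(F,\nu)\le\int_\Omega\log P_F\,d\PP\quad\text{for all }\nu\in\ME.
\end{equation*}
\end{lem}

\begin{proof}
A partition of $S_\omega$ into blocks yields an admissible $\beta$ with the same sum. Conversely, given $\beta$, send each $a\in S_\omega$ to a cell $B\in\beta$ with $\sup_{B\cap a_\omega}d_F(\omega,\cdot)=t_\omega(a)$. If $B\subseteq W_\omega$ with $W\in\U_F$, then all atoms sent to $B$ meet $W$ and so lie in $W$. If there are any, they form a block on which $t_\omega\le\sup_Bd_F(\omega,\cdot)$. Hence $P_F(\omega)=Z_\omega(S_\omega)$, which is measurable. Integrability follows from $0\le\log P_F(\omega)\le\log|\U_F|+\sup_xd_F(\omega,x)$.

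Split $\Omega$ into finitely many sets according to the optimal partition of $S_\omega$. Over each of them, split $\E$ into the unions of the blocks of that partition. This gives $\alpha\in\mathbf P_\E$ with $\alpha\succeq\U_F$ such that $\alpha_\omega$ attains $P_F(\omega)$. Applying \eqref{gibbs} with $q_B=\sup_Be^{d_F(\omega,\cdot)}/P_F(\omega)$ for the non-empty $B\in\alpha_\omega$, we find
\begin{equation*}
H_{\nu_\omega}(\alpha_\omega)+\int d_F(\omega,\cdot)\,d\nu_\omega\le\log P_F(\omega).
\end{equation*}
Now integrate over $\omega$.
\end{proof}

From the definition, $P_F$ increases with $F$, $P_{E\cup F}\le P_EP_F$ and $P_{Fg}(\omega)=P_F(g\omega)$. So Corollary \ref{ow} allows us to define the \emph{fiber topological pressures}
\begin{gather*}
P_\E(\bD,\U,\bF)=\lim_{n\to\infty}\frac1{|F_n|}\int_\Omega\log P_{F_n}\,d\PP,\\
P_\E(\bD,\bF)=\sup_{\V\in\mathbf C^o_X}P_\E(\bD,(\Omega\times\V)_\E,\bF).
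\end{gather*}
When every $d_F$ vanishes, these are written $h^{(r)}_{\text{top}}(\bF,\U)$ and $h^{(r)}_{\text{top}}(\bF)$. For $\mu\in\MG$ the finite limit $\mu(\bD)=\lim_n\frac1{|F_n|}\int d_{F_n}\,d\mu$ exists for the same reason, and
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{\Phi(F_n,\mu)}{|F_n|}=h^{(r)}_\mu(\bF,\U)+\mu(\bD).
\end{equation}

\section{The variational principle for an arbitrary random open cover}\label{statement}

We now state the main result and one consequence. The proof occupies \S \ref{proof}.

\begin{thm}\label{main}
Let $\bD\subseteq\LE$ be a monotone sub-additive $G$-invariant family and let $\U\in\mathbf C^o_\E$. Then
\begin{equation}\label{localvp}
P_\E(\bD,\U,\bF)=\max_{\mu\in\MG}[h^{(r)}_\mu(\bF,\U)+\mu(\bD)]
\end{equation}
and
\begin{equation}\label{globalvp}
P_\E(\bD,\bF)=\sup_{\mu\in\MG}[h^{(r)}_\mu(\bF)+\mu(\bD)].
\end{equation}
In particular,
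\begin{equation}\label{entropyvp}
h^{(r)}_{\mathrm{top}}(\bF,\U)=\max_{\mu\in\MG}h^{(r)}_\mu(\bF,\U),\qquad
h^{(r)}_{\mathrm{top}}(\bF)=\sup_{\mu\in\MG}h^{(r)}_\mu(\bF).
\end{equation}
\end{thm}

The case where $\U$ is factor good and $\bD$ satisfies $(\spadesuit)$ is \cite[Theorem 7.1]{DZ}. Since all covers are now allowed, we also obtain a positive answer to \cite[Question 5.10]{DZ}.

\begin{cor}
For $\bD$ as above, $P_\E(\bD,\bF)=\sup_{\U\in\mathbf C^o_\E}P_\E(\bD,\U,\bF)$.
\end{cor}

\begin{proof}
The inequality $\le$ holds by definition. For the other, Lemma \ref{global} shows that the right side of \eqref{localvp} is at most that of \eqref{globalvp}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The theorem reduces to two propositions. The first concerns one finite set $F$, and the second the passage to the limit.

\begin{prop}\label{oneset}
For each $F\in\FG$ there is $\nu\in\ME$ with
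\begin{equation*}
\Phi(F,\nu)\ge\int_\Omega\log P_F\,d\PP-\log(1+|\U||F|)-2.
\end{equation*}
\end{prop}

\begin{prop}\label{passage}
Let $\nu_n\in\ME$ and $\mu_n=\frac1{|F_n|}\sum_{g\in F_n}g\nu_n$ for $n\in\N$. If a subsequence $\mu_{n_j}$ converges to $\mu$, then $\mu\in\MG$ and
\begin{equation*}
\limsup_{j\to\infty}\frac{\Phi(F_{n_j},\nu_{n_j})}{|F_{n_j}|}\le h^{(r)}_\mu(\bF,\U)+\mu(\bD).
\end{equation*}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{easy} and \eqref{limit}, every $\mu\in\MG$ satisfies $h^{(r)}_\mu(\bF,\U)+\mu(\bD)\le P_\E(\bD,\U,\bF)$. Let $\nu_n$ be given by Proposition \ref{oneset} for $F_n$. Then $\Phi(F_n,\nu_n)/|F_n|\to P_\E(\bD,\U,\bF)$. So (F2) and Proposition \ref{passage} provide $\mu\in\MG$ satisfying the reverse inequality, which proves \eqref{localvp}.

Take the supremum of \eqref{localvp} over the covers $(\Omega\times\V)_\E$, $\V\in\mathbf C^o_X$, and apply Lemma \ref{global}. This gives \eqref{globalvp}. The choice $d_F=0$ gives \eqref{entropyvp}.
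\end{proof}

Proposition \ref{oneset} comes from a statement about finite sets. Write $\eta_m=1+\frac12+\dots+\frac1m$ and $\eta_0=0$.

\begin{lem}\label{finite}
Let $S\neq\emptyset$, $t$ and $Z$ be as in \eqref{Z}. Let $R$ maximize $Z(R)/\eta_{|R|}$ among the non-empty subsets of $S$, and let $\lambda$ be the uniform distribution on $R$. Then every partition $\pi$ of $R$ into blocks satisfies
\begin{equation*}
H_\lambda(\pi)+\int t\,d\lambda\ge\log Z(S)-\log\eta_{|S|}-1.
\end{equation*}
\end{lem}

\begin{proof}
Put $m=|R|$ and $c=Z(R)/\eta_m$, so that $c\ge Z(S)/\eta_{|S|}$. For any block $A\subseteq R$, the definition of $Z$ and the maximality of $R$ give
\begin{equation*}
\max_Ae^t\ge Z(R)-Z(R\setminus A)\ge c(\eta_m-\eta_{m-|A|})\ge\frac{c|A|}m.
\end{equation*}
List $A$ in increasing order of $t$. Its first $j$ points again form a block, so $e^t\ge cj/m$ at the $j$th point. Using $|A|!\ge(|A|/e)^{|A|}$, we get
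\begin{equation*}
\sum_{a\in A}t(a)\ge|A|\log\frac cm+\log(|A|!)\ge|A|\Big(\log c-1+\log\frac{|A|}m\Big).
\end{equation*}
Summing over $A\in\pi$ and dividing by $m$ yields $\int t\,d\lambda\ge\log c-1-H_\lambda(\pi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{oneset}]
Apply Lemma \ref{finite} to $S_\omega$ and $t_\omega$, obtaining $R_\omega$ measurably in $\omega$. For each atom $a$, (F1) gives a measurable choice of points $x_a(\omega)\in a_\omega$, defined when $a\in S_\omega$, with $d_F(\omega,x_a(\omega))>t_\omega(a)-1$. Define $\nu\in\ME$ by
\begin{equation*}
\nu_\omega=\frac1{|R_\omega|}\sum_{a\in R_\omega}\delta_{x_a(\omega)}.
\end{equation*}

Let $\alpha\in\mathbf P_\E$ be finer than $\U_F$. Group the atoms $a\in R_\omega$ according to the cell of $\alpha_\omega$ containing $x_a(\omega)$. The groups are blocks, since an atom meeting a member of $\U_F$ lies in it. As $Z_\omega(S_\omega)=P_F(\omega)$ and $\eta_{|S_\omega|}\le1+\log|S_\omega|\le1+|\U||F|$, Lemma \ref{finite} gives
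\begin{equation*}
H_{\nu_\omega}(\alpha_\omega)+\int d_F(\omega,\cdot)\,d\nu_\omega\ge\log P_F(\omega)-\log(1+|\U||F|)-2.
\end{equation*}
Integrate over $\omega$ and take the infimum over $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{passage}]
For $f\in\LE$ and $g\in G$ we have $f\circ g\in\LE$ and
\begin{equation*}
\Big|\int f\circ g\,d\mu_n-\int f\,d\mu_n\Big|\le\frac{|gF_n\Delta F_n|}{|F_n|}\|f\|_1\longrightarrow0.
\end{equation*}
The functions $1_A(\omega)u(x)$, with $A\in\mathcal F$ and $u\in C(X)$, already determine a measure. So $\mu$ is invariant.

Let $s=h^{(r)}_\mu(\bF,\U)+\mu(\bD)\ge0$ and $0<\epsilon<1$. By \eqref{limit}, the set $I=\{n:\Phi(F_n,\mu)\le(s+\epsilon)|F_n|\}$ is infinite. Take the corresponding $B_i$ and $w_i$ from Proposition \ref{covering}. By (a), that proposition applies to each $\Phi(\cdot,\nu_n)$ with the same constant $C$. Using (b) and then the concavity in (c), we obtain, as $n\to\infty$,
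\begin{align*}
\frac{\Phi(F_n,\nu_n)}{|F_n|}
&\le\sum_{i=1}^k\frac{w_i}{|B_i|}\cdot\frac1{|F_n|}\sum_{g\in F_n}\Phi(B_i,g\nu_n)+C\epsilon+o(1)\\
&\le\sum_{i=1}^kw_i\frac{\Phi(B_i,\mu_n)}{|B_i|}+C\epsilon+o(1).
\end{align*}
The upper semi-continuity in (c) now gives
\begin{equation*}
\limsup_{j\to\infty}\frac{\Phi(F_{n_j},\nu_{n_j})}{|F_{n_j}|}\le\sum_{i=1}^kw_i\frac{\Phi(B_i,\mu)}{|B_i|}+C\epsilon\le(1+2\epsilon)(s+\epsilon)+C\epsilon.
\end{equation*}
Let $\epsilon\to0$.
\end{proof}

\begin{rem}\label{spade}
Condition $(\spadesuit)$ of \cite{DZ} asks that, for every sequence $\nu_n\in\ME$, some subsequence of the averages $\mu_n$ converge to a measure $\mu$ with
\begin{equation*}
\limsup_{j\to\infty}\frac1{|F_{n_j}|}\int_\E d_{F_{n_j}}\,d\nu_{n_j}\le\mu(\bD).
\end{equation*}
This follows from (F2) and Proposition \ref{passage} with $\U=\{\E\}$. Thus every monotone sub-additive $G$-invariant family satisfies $(\spadesuit)$. For a single transformation the inequality goes back to \cite[Lemma 2.3]{CFH}. For abelian groups and for strongly sub-additive families it is proved in \cite{LY, DZ}.
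\end{rem}

\end{document}
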